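\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\qa}{q^{\mathrm{as}}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

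\title[Sharp Asymptotics for the KdV Equation]{Sharp Long-Time Asymptotics for the
Korteweg--de Vries Equation in the Similarity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KdV equation, Riemann--Hilbert problem, $\bar\partial$ method, optimal error bounds}
\subjclass[2020]{Primary 37K40, 35Q53; Secondary 35Q15}

\begin{abstract}
We prove that the Zakharov--Manakov formula for the Korteweg--de Vries equation holds uniformly
in the similarity region whenever $(1+|x|)^{1/4}q(x,0)$ is integrable, and that $1/4$ cannot be
lowered. For data with $s$ moments, $1/4\le s\le 1$, the error is
$O(t^{-\min\{2s,(1+s)/2\}})$, and this is optimal for every $s$. No smoothness is required and
infinitely many eigenvalues are allowed.
\end{abstract}

\maketitle

\section{Introduction}

A real, rapidly decreasing solution of the Korteweg--de Vries (KdV) equation
\begin{equation}
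q_t=6qq_x-q_{xxx},\qquad q(x,0)=q_0(x),
\end{equation}
sends a wave train of height $t^{-1/2}$ to the left. To describe it, let $T$ and $R$ be the
transmission and the right reflection coefficient of $H=-\frac{d^2}{dx^2}+q_0$, and put
$\nu(k)=-\frac1{2\pi}\log(1-|R(k)|^2)$ and $k_0=\sqrt{-x/(12t)}$. In the similarity region
$x\le -Ct$, where $C>0$ is fixed, the leading term is
\begin{equation}\label{qas}
\qa(x,t)=\sqrt{\frac{4\nu(k_0)k_0}{3t}}\,
\sin\big(16tk_0^3-\nu(k_0)\log(192tk_0^3)+\delta(k_0)\big),
\end{equation}
\[
\delta(k_0)=\frac\pi4-\arg R(k_0)+\arg\Gamma(\I\nu(k_0))+2\arg T(k_0)
-4k_0\int_{k_0}^\infty\frac{\nu(z)-\nu(k_0)}{z^2-k_0^2}\,dz.
\]
This is the usual phase, rewritten so that it involves neither eigenvalues nor low energies;
see \eqref{phase}.

Formula \eqref{qas} goes back to Zakharov and Manakov \cite{zm} and to Ablowitz and Segur
\cite{as}, and it was justified by Buslaev and Sukhanov \cite{bs}. Grunert and Teschl
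\cite[Thm.~5.4]{gt} derived it by the nonlinear steepest descent method of Deift and Zhou
\cite{dz}. They assume $(1+|x|)^6q_0\in L^1$ and obtain an error $O(t^{-\gamma})$ for every
$\gamma<1$. For the defocusing nonlinear Schr\"odinger and modified KdV equations, where $|R|$
stays away from one and there are no eigenvalues, weighted Sobolev data are known to suffice
\cite{dz2,do,dmm,cl}. For KdV, later work treats the soliton region \cite{gi,emt}, integrable
reflectionless data \cite{ec}, small data on long finite time intervals \cite{ikt}, and special
long-range potentials \cite{ry1,ry2}. As far as we know, six moments have remained the weakest
general decay assumption under which \eqref{qas} has been stated.

We determine here how many moments are needed and what accuracy they give. Let $L^1_s$ be the
space of real functions with $\|q_0\|_s=\int(1+|y|)^s|q_0(y)|dy<\infty$. Killip and Vi\c{s}an
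\cite{kv} proved that the KdV flow extends from the Schwartz class to a continuous flow on
$H^{-1}(\R)\supset L^1$, and $q$ will always denote this solution. Put
\[
\Err(t)=\|q(\cdot,t)-\qa(\cdot,t)\|_{L^\infty(-\infty,-Ct)}\in[0,\infty],
\qquad \gamma(s)=\min\Big\{2s,\frac{1+s}2\Big\}.
\]
Our results, Theorems~\ref{thm:main} and~\ref{thm:sharp}, are as follows.

(i). If $q_0\in L^1_s$ with $\frac14\le s\le1$, then $\Err(t)=O(t^{-\gamma(s)})$, uniformly on
bounded subsets of $L^1_s$. In particular, one moment gives $O(t^{-1})$, with no logarithm.

(ii). For each $s$ this cannot be improved by any factor tending to zero. Further moments
do not improve $O(t^{-1})$.

(iii). We have $\Err(t)=o(t^{-1/2})$ for every $q_0\in L^1_{1/4}$. For each $s<\frac14$ there
are smooth data in $L^1_s$ for which $t^{1/2}\Err(t)$ is unbounded.

The exponent $\frac{1+s}2$ is the error of the stationary phase method. The exponent $2s$ is a
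nonlinear effect: the part of $q_0$ near $x$, with $x\sim-t$, may have mass $t^{-s}$, and can
then carry a slow soliton of depth $t^{-2s}$.

The main difficulty is the point $k=0$. For $s<1$ the eigenvalues can accumulate there and $R$
has no usable regularity. We first replace the scattering data near $k=0$ by those of the far
left tail of $q_0$. This uses the fragmentation principle \cite{ak}, in the manner of Grudsky
and Rybkin \cite{gr}. We then remove the remaining poles and the nearby jump by a scalar factor
built from the solution itself (Section~\ref{sec:origin}). This is the main new step. Like the
trace formula of Gesztesy and Simon \cite{gs}, it rests on the boundedness of an argument.
Away from $k=0$ we use left and right scattering data as in \cite{gt}, together with the
$\db$ method of McLaughlin and Miller \cite{mm} (see also \cite{dmm}). All estimates are proved
for $q_0\in C_c^\infty$ with constants depending only on $\|q_0\|_s$, so we need no inverse
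scattering theory in $L^1_s$.

\section{The scattering data}\label{sec:scat}

Write $k=\xi+\I\eta$, $M=\|q_0\|_0$, and $N=\|q_0\|_s$, where $0<s\le1$. The constants implied
by $\lesssim$ and $O(\cdot)$, as well as $c>0$, may depend on $s$, $C$, and an upper bound for
$N$. We fix a smooth even function $0\le\chi\le1$ which equals $1$ on $[-\frac14,\frac14]$ and
is supported in $[-\frac12,\frac12]$.

We recall some facts from \cite{dt} and \cite[Sect.~2]{gt}. For real $k\ne0$ the Jost solutions
$\psi_\pm\sim\E^{\pm\I kx}$, $x\to\pm\infty$, do not vanish, $T(k)\neq0$, and with $R_+=R$,
\begin{equation}\label{scat}
T\psi_\mp=\ol{\psi_\pm}+R_\pm\psi_\pm,\qquad T\ol{R_+}+\ol TR_-=0,\qquad |T|^2+|R_\pm|^2=1.
\end{equation}
Replacing $k$ by $-\ol k$ conjugates all these functions. If $q_0\in L^1$ has compact support,
then $T$ and $R_\pm$ are meromorphic in $\C$. Their poles in $\eta\ge0$ are simple and lie at
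the points $\I\kappa_j$, where $-\kappa_j^2$ are the finitely many eigenvalues of $H$, and
\begin{equation}\label{resid}
\res_{\I\kappa_j}R_-=\I c_j,\qquad \res_{\I\kappa_j}T\psi_+=\I c_j\psi_-(\I\kappa_j),
\qquad c_j>0.
\end{equation}
Moreover,
\begin{equation}\label{pj}
T(k)=\prod_j\frac{k+\I\kappa_j}{k-\I\kappa_j}\exp\Big(\I\int_\R\frac{\nu(z)}{z-k}dz\Big),
\quad\eta>0,
\end{equation}
and $\int q_0=2\int\nu-4\sum\kappa_j$. The Lieb--Thirring inequality $\sum\kappa_j\le M/2$
from \cite{hlt} therefore gives
\begin{equation}\label{lt}
\int_\R\nu(z)dz\le\frac{3M}2,\qquad |T(k)|\le\exp\frac{M}{\dist(k,[0,\I M/2])},\quad\eta\ge0.
\end{equation}
If $q_0\in C_c^\infty$, then $q(\cdot,t)$ is a Schwartz function. Its Jost solutions satisfy
\eqref{scat} and the second identity in \eqref{resid} with $R_\pm\E^{\pm8\I k^3t}$ and
$c_j\E^{-8\kappa_j^3t}$ in place of $R_\pm$ and $c_j$. Also
$\psi_\pm\E^{\mp\I kx}=1+O(1/k)$ for $\eta\ge0$, and
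\begin{equation}\label{green}
T\psi_-\psi_+=1+\frac{q(x,t)}{2k^2}+o(k^{-2}),\qquad k\to\I\infty.
\end{equation}

By a weight we mean an even function $w$ with $1\le w(y)\le1+|y|$ and
$w(y+y')\le w(y)+w(y')$. For a measure $\mu$ put $\hat\mu(k)=\int\E^{-2\I ky}d\mu(y)$ and
$\|\mu\|_w=\int w\,d|\mu|$. Then
\begin{equation}\label{conv}
\|\mu*\mu'\|_w\le\|\mu\|_w\|\mu'\|_0+\|\mu\|_0\|\mu'\|_w.
\end{equation}

\begin{lemma}\label{lem:series}
There are measures $\mu_n,\mu_n'$, which are $n$-linear in $q_0$, such that $\mu_n$ is
supported in $(-\infty,0]$, $\mu_1'=q_0\,dy$, and
\[
\frac1T=1+\sum_{n\ge1}\frac{\hat\mu_n}{(2\I k)^n},\quad
\frac{R_+}T=\sum_{n\ge1}\frac{\hat\mu'_n}{(2\I k)^n},\quad
\|\mu_n\|_w+\|\mu_n'\|_w\le\frac{2^nM^{n-1}}{(n-1)!}\|q_0\|_w
\]
for every weight $w$.
\end{lemma}

\begin{proof}
Variation of constants, $\psi_-=f_1\E^{-\I ky}+f_2\E^{\I ky}$, gives
\[
f'=\frac{q_0(y)}{2\I k}\begin{pmatrix}-1&-\E^{2\I ky}\\ \E^{-2\I ky}&1\end{pmatrix}f,\qquad
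f(-\infty)=\begin{pmatrix}1\\0\end{pmatrix},\quad
f(\infty)=\begin{pmatrix}1/T\\R_+/T\end{pmatrix}.
\]
Iterating, we find that each of $\mu_n,\mu_n'$ is a sum of $2^{n-1}$ images of
$\pm\prod_jq_0(y_j)dy_j$, $y_1<\dots<y_n$, under maps $y_{j_1}-y_{j_2}+y_{j_3}-\cdots$ with
$j_1<j_2<\cdots$. For $\mu_n$ the number of terms is even.
\end{proof}

The coefficient $R_-$ is obtained by reflecting $q_0$. It follows that for real $k$ away from
zero $|R_\pm|+\nu\lesssim M/|k|$, and that $T,R_\pm,\nu$ are H\"older continuous of exponent $s$
with constant $O(N)$. For $1/T$ the H\"older bound also holds in $\eta\ge0$, away from zero.
In particular, \eqref{qas} is defined for all $q_0\in L^1_s$.

\begin{corollary}\label{cor:cont}
If $q_0,p$ lie in a bounded subset of $L^1_s$ and $d=\|q_0-p\|_0\le1$, then their leading
terms differ by $O(t^{-1/2}d\log(t/d))$ for $x\le-Ct$, $t\ge2$. For fixed $t\ge2$, the error
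$\Err(t)$ is a lower semicontinuous function of $q_0\in L^1_s$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:series}, the functions $T,R,\nu$ change by $O(d/k)$. The last term of
$\delta(k_0)$ changes by at most a constant times
\[
\int_{k_0}^\infty\min\Big\{\frac d{k_0},(z-k_0)^s\Big\}\frac{k_0\,dz}{z^2-k_0^2}
\lesssim d\log\frac2d.
\]
Since $\sqrt\nu\,\E^{\I\arg\Gamma(\I\nu)-\I\arg R}$ is $\ol R$ times a smooth function of
$\nu\geq 0$, the first claim follows. The second one follows from it and \cite{kv}, because the
$L^\infty$ norm is lower semicontinuous under convergence of distributions.
\end{proof}

The proof of the next lemma adapts Newman's proof \cite{ne} of Wiener's lemma.

\begin{lemma}\label{lem:wiener}
There are real measures $\rho_\pm$ with $2\I kR_\pm(k)=\hat\rho_\pm(\pm k)$ for real
$|k|\ge\frac14$ and $\|\rho_\pm-q_0\|_w\lesssim M\|q_0\|_w$, uniformly over all weights $w$.
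\end{lemma}

\begin{proof}
It suffices to consider $R_+$. Let $\hat\theta$ be smooth and equal to $1/(2\I k)$ for
$|k|\ge\frac18$. By Cauchy--Schwarz, $\|\mu\|_w\lesssim\|\hat\mu\|_{H^2}$ for all $\mu$ and
$w$, so $\|\theta\|_w\lesssim1$. Put
\[
A=1+\sum_n\hat\theta^n\hat\mu_n,\qquad B=\sum_n\hat\theta^{n-1}\hat\mu_n',\qquad
\Delta=|A|^2+\chi(2k)=1+\hat g.
\]
Then $\Delta\ge1$, $\|g\|_s+\|g\|_{L^2}\lesssim1$, and $\|g\|_w\lesssim1+\|q_0\|_w$. Split
$g=g_1+g_2$, where $g_1=g\one_{[-L,L]}$ and $L\lesssim1$ is chosen so that
$\|g_2\|_0\le\frac14$. Then $|1+\hat g_1|\ge\frac34$, and hence
$\|(1+\hat g_1)^{-n}-1\|_{H^2}\lesssim n^2(4/3)^n$. By \eqref{conv},
$1/\Delta=\sum_{n\geq0}(-\hat g_2)^n(1+\hat g_1)^{-n-1}$ is the transform of a measure whose
$w$-norm is $O(1+\|q_0\|_w)$, for every $w$. For $|k|\ge\frac14$ we have
$2\I kR_+=B-B(A-1)\ol A/\Delta$. Now apply \eqref{conv} and take the real part of the resulting
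measure.
\end{proof}

\section{Conjugation and deformation}\label{sec:def}

Until Theorem~\ref{thm:main} we work on the ray $k_0=1$ and assume the following.

\begin{hypothesis}\label{hyp}
We have $q_0\in C_c^\infty(\R)$, $\frac14\le s\le1$, $x=-12t$, and $t\ge t_0$, where $t_0$ is
large and depends only on $s$ and an upper bound for $N$.
\end{hypothesis}

The phase is then $\Phi(k)=8\I(k^3-3k)$, and $\re\Phi=-8\eta(3\xi^2-3-\eta^2)$. Let
$\ti q=q_0\one_{(-\infty,-6t]}$ be the left tail of $q_0$. Its scattering data will carry a
tilde. Put
\[
\tau=\int\min\Big\{\Big(\frac{1+|y|}t\Big)^{1/2},\Big(\frac{1+|y|}t\Big)^{1/4}\Big\}|q_0(y)|dy,
\]
\[
\eps=\|\ti q\|_0+t^{-1},\qquad \lambda=\tau+Nt^{-s/2-1/4}+t^{-1/2}.
\]
Note that
\begin{equation}\label{small}
\tau\le Nt^{-\min\{s,1/2\}},\qquad\eps\le Nt^{-s}+t^{-1},\qquad
\eps\le\lambda\lesssim t^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:tail}
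If $\eta\ge0$ and $\dist(k,[0,\I M/2])\ge\frac14$, then
$|R_-(k)-\ti R_-(k)|\lesssim\E^{12t\eta}$.
\end{lemma}

\begin{proof}
The potentials $q_0$ and $\ti q$ have the same solutions $\psi_-(\pm k,y)$ for
$y\le y_0=-6t$. Evaluating the Wronskian of $T\psi_+$ and $\ti T\ti\psi_+$ at $y_0$ gives
\[
2|k||R_--\ti R_-|=\Big|T\ti T\int_{y_0}^\infty\E^{\I ky}q_0(y)\psi_+(k,y)dy\Big|.
\]
Now use \eqref{lt} and the Volterra bound $|\psi_+(k,y)|\le\E^{-\eta y+M/|k|}$.
\end{proof}

Following \cite{gt}, split \eqref{pj} as $T=T_rT_l$, where
\[
T_r(k)=\prod_j\frac{k+\I\kappa_j}{k-\I\kappa_j}
\exp\Big(\I\int_{-1}^1\frac{\nu(z)dz}{z-k}\Big),\qquad
T_l(k)=\exp\Big(\I\int_{|z|>1}\frac{\nu(z)dz}{z-k}\Big).
\]
The moduli of the exponentials are given by Poisson integrals. Hence $T_l^{\pm1}=O(1)$
everywhere and, by \eqref{lt}, $T_r^{\pm1}=O(1)$ for $|\xi|\ge\frac12$. The function $T_r$ is
holomorphic in $|\xi|>1$, the function $T_l$ is holomorphic in $|\xi|<1$, and each is
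unimodular at the real points of that set. Also $T_l(-k)=T_l(k)^{-1}$. Define
$u=T_l\psi_-(k,x,t)\E^{\I kx}$ and $v=T_r\psi_+(k,x,t)\E^{-\I kx}$ for $\eta\ge0$. For real $k$,
\eqref{scat} becomes
\begin{equation}\label{uv}
u=\ol v+R_+T_r^{-2}\E^{t\Phi}v\quad(|k|>1),\qquad
v=\ol u+R_-T_l^{-2}\E^{-t\Phi}u\quad(|k|<1).
\end{equation}

We extend $R_\pm$ from $|k|\geq\frac14$ to $\eta\ge0$ by the standard almost analytic extension
\[
R^\sharp_\pm(k)=\frac1{2\I k}\int\E^{\mp2\I ky}\chi(\eta y)\,d\rho_\pm(y).
\]
With $\Omega(\eta)=\sum_\pm\int|y\chi'(\eta y)|\,d|\rho_\pm|(y)$ we have
\begin{equation}\label{ext}
|kR_\pm^\sharp|\lesssim N,\qquad |kR^\sharp_\pm-R_\pm(1)|\lesssim N|k-1|^s,\qquad
|k\,\db R^\sharp_\pm|\lesssim\Omega(\eta).
\end{equation}
Apply Lemma~\ref{lem:wiener} with the weights $(1+|y|)^s$ and
$\min\{(1+|y|)^{1/2},t^{1/4}(1+|y|)^{1/4}\}$. Since $\chi'(\eta y)=0$ unless
$\frac14\le\eta|y|\le\frac12$, Fubini's theorem gives
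\begin{equation}\label{Om}
\int_0^\infty\Omega(\eta)\eta^{-s}d\eta\lesssim N,\qquad
\int_0^\infty\Omega(\eta)\min\{(t\eta)^{-1/2},(t\eta)^{-1/4}\}d\eta\lesssim\tau.
\end{equation}
The weight $1+|y|$ shows that $\Omega$ is bounded and $\Omega(\eta)/\eta$ is integrable. We use
these two facts only qualitatively.

Let $\phi(k)=\chi(\eta/(|\xi|-1))$ and $\chi_0(k)=\chi(\xi)\chi(\eta/(4M+4))$. For $\eta\ge0$ put
\[
S_+=\one_{|\xi|>1}\,\phi\,T_r^{-2}\E^{t\Phi},\qquad
S_-=\one_{|\xi|<1}(1-\chi(\xi))\,\phi\,T_l^{-2}\E^{-t\Phi},
\]
so that
\begin{equation}\label{decay}
|S_\pm|\lesssim\phi\,\E^{-16t\eta|\xi^2-1|}.
\end{equation}
Set
\[
a=S_+R_+^\sharp,\quad b=S_-R^\sharp_-+\chi_0(R_--\ti R_-)T_l^{-2}\E^{-t\Phi},\quad
\ti b=\chi(\xi)\ti R_-T_l^{-2}\E^{-t\Phi}.
\]
With $\ev=(1,1)$ and the Pauli matrices $\sigma_1,\sigma_3$, the deformed solution is the row
vector
\[
n(k)=(u-av,\;v-bu)\quad(\eta>0),\qquad n(k)=n(-k)\sigma_1\quad(\eta<0).
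\]
It satisfies $n(-\ol k)=\ol{n(k)}$ and $n=\ev+O(1/k)$ at infinity. Subscripts $\pm$ on its
components denote limits from above and below.

\begin{lemma}\label{lem:def}
The function $u$ extends holomorphically to the strip $|\xi|<1$, and
\begin{equation}\label{near0}
n_2(k)=\begin{cases}u(-k)+\ti b(k)u(k),&\eta>0,\\ u(-k),&\eta<0,\end{cases}
\qquad |\xi|<\tfrac14,\quad|\eta|<M+1.
\end{equation}
Thus $n$ has poles at most at the points $\pm\I\ti\kappa_j$. Elsewhere in $\eta>0$,
\[
\db n=nW,\qquad W=-\begin{pmatrix}0&\db b\\ \db a&0\end{pmatrix}.
\]
On $\R\setminus\{\pm1\}$ we have $n_{2,+}-n_{2,-}=\ti b\,n_{1,+}$.
\end{lemma}

\begin{proof}
By \eqref{resid} and the time evolution, $v-R_-T_l^{-2}\E^{-t\Phi}u$ has no poles in $\eta>0$.
By \eqref{uv} it equals $u(-k)$ on $(-1,1)$. This gives the extension and \eqref{near0}. The
equation for $\db n$ holds because $a$ and $b$ have disjoint supports. The jump follows from
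\eqref{uv}, since $n_{2,-}=\ol{n_{1,+}}$ on $\R$ and $b+\ti b=R_-T_l^{-2}\E^{-t\Phi}$ on
$(-1,1)$.
\end{proof}

\section{A factorization near the origin}\label{sec:origin}

The jump $\ti b$ need not be small for $|k|\lesssim\eps$, and we have no bound on the number of
poles or on their residues. Nevertheless, their total effect is small at a distance $K\eps$.

\begin{lemma}\label{lem:origin}
Let $K\ge2$ and $3K\eps<\frac18$. There are $\ell\in[K\eps,2K\eps]$ and a factorization
$n_2=Dh$ near the square $Q=\{|\xi|\le\ell,\,|\eta|\le\ell\}$ such that $h$ is holomorphic near
$Q$ and $|D-1|\le C_0K^{-1/2}$ on $\partial Q\setminus\R$. The constant $C_0$ is absolute.
\end{lemma}

\begin{proof}
For real $0<|k|<\frac14$ consider $J=n_{2,+}/n_{2,-}=1+\ti b(k)u(k)/u(-k)$. We have
$|J-1|=|\ti R_-|<1$. Being meromorphic and bounded on the real line, $J$ is analytic also at
$0$. The principal logarithm $U=\log J$ satisfies
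\[
U(-k)=\ol{U(k)},\qquad|\im U|<\frac\pi2,\qquad
|U|\le-\log(1-|\ti R_-|)\le|\ti R_-|+2\pi\ti\nu.
\]
Put $\ell_0=3K\eps$ and
\[
D_0(k)=\exp\Big(\frac1{2\pi\I}\int_{-\ell_0}^{\ell_0}\frac{U(z)}{z-k}dz\Big),\qquad
h_0=\frac{n_2}{D_0}.
\]
Then $h_0$ has no jump on $(-\ell_0,\ell_0)\setminus\{0\}$. Near $0$, the function $U$ is a
multiple of $\log|z|$ plus a piecewise smooth function. Hence $1/D_0$ grows at most like a
power of $1/|k|$, and $h_0$ is meromorphic in $|k|<\ell_0$.

On the imaginary axis $D_0$ is positive and $h_0$ is real. For $y>0$,
\[
D_0(\I y)D_0(-\I y)=\exp\Big(\frac1\pi\int_{-\ell_0}^{\ell_0}\frac{z\im U(z)}{z^2+y^2}dz\Big)
\ge\frac{y}{\sqrt{\ell_0^2+y^2}}.
\]
Since $n_2$ is bounded near $0$, the function $F(y)=h_0(\I y)h_0(-\I y)$ is $O(1/y)$ as
$y\downarrow0$. A pole of $h_0$ at $0$ would force $F$ to grow at least like $y^{-2}$. So
$h_0$ is holomorphic at $0$, and $F(0)=h_0(0)^2\ge0$.

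Let $\I p_1,\dots,\I p_m$, with $0<p_1<\dots<p_m$, be the poles of $n_2$. They are simple,
they are among the $\I\ti\kappa_j$, and $u(\I p_j)\ne0$. By \eqref{near0},
\[
D_0(\I y)D_0(-\I y)F(y)=u(\I y)u(-\I y)+\ti b(\I y)u(\I y)^2.
\]
By \eqref{resid} for $\ti q$, the product $(y-p_j)\ti b(\I y)$ has a positive limit at $p_j$.
Thus $F(y)$ tends to $-\infty$ as $y\uparrow p_j$ and to $+\infty$ as $y\downarrow p_j$.
Therefore $F$ has zeros $y_1\in[0,p_1)$ and $y_j\in(p_{j-1},p_j)$, and $h_0$ vanishes at $m$
distinct points $z_j\in\{\I y_j,-\I y_j\}$. With
\[
D(k)=D_0(k)\prod_{j=1}^m\frac{k-z_j}{k-\I p_j},
\]
the quotient $h=n_2/D$ is holomorphic in $|k|<\ell_0$.

It remains to choose $\ell$. Since $\sum p_j\le\eps/2$, the product is $1+O(1/K)$ for
$|k|\ge K\eps$. From $|\ti R_-|^2\le2\pi\ti\nu$, \eqref{lt}, and Cauchy--Schwarz we get
$\|U\|_{L^1(-\ell_0,\ell_0)}\lesssim K^{1/2}\eps$. This gives $|\log D_0|\lesssim K^{-1/2}$ for
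$|\eta|\ge K\eps$. The function $\sup_{\eta\ne0}|\log D_0(\xi+\I\eta)|$ is dominated by the
Hardy--Littlewood maximal function and the maximal Hilbert transform of
$U\one_{(-\ell_0,\ell_0)}$, and both are of weak type $(1,1)$ \cite[Ch.~I]{st}. So it is
$O(K^{-1/2})$ outside a set of measure less than $K\eps$. Choose $\ell$ so that $\pm\ell$ avoid
this set.
\end{proof}

\section{The stationary phase points}\label{sec:stat}

Put $\nu_0=\nu(1)$ and $\zeta=\sqrt{48t}\,(k-1)$, so that
\begin{equation}\label{phi}
t\Phi(k)=-16\I t+\tfrac\I2\zeta^2+8\I t(k-1)^3.
\end{equation}
Powers of $\zeta$ are principal. The term $\alpha\zeta$ in the next lemma will be built into the
model problem, which avoids a logarithmic loss at $s=1$.

\begin{lemma}\label{lem:T}
There is a real $\alpha=O(Nt^{-s/2}\log t)$ such that
\[
T_r(k)^{-2}=\zeta^{-2\I\nu_0}
\exp\Big(\I\vartheta+\I\alpha\zeta+O\big(Nt^{-s/2}(|\zeta|^{1/4}+|\zeta|^2)\big)\Big)
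\]
for $|k-1|\le\frac14$ and $\eta\ge\frac14|\xi-1|$, where
\[
\vartheta=\nu_0\log(192t)-2\arg T(1)+4\int_1^\infty\frac{\nu(z)-\nu_0}{z^2-1}dz.
\]
\end{lemma}

\begin{proof}
Write $T_r=(k-1)^{\I\nu_0}\E^{\I\Lambda}$. By \eqref{lt}, in $|k-1|<\frac13$ the function
$\Lambda$ equals $\int_{1/2}^1\frac{\nu(z)-\nu_0}{z-k}dz$ plus a holomorphic function of size
$O(N)$. The density, extended by zero to $z>1$, is $s$-H\"older on $(\frac12,\infty)$ with
constant $O(N)$. The kernel $(z-k)^{-3}$ and the $\xi$-derivative of the Poisson kernel have
mean zero and decay like $|z|^{-3}$. Subtracting the value of the density at $\xi$, we find
\[
|\Lambda''(k)|\lesssim N\eta^{s-2},\qquad|\im\Lambda'(k)|\lesssim N\eta^{s-1},
\qquad|k-1|\le\tfrac14,\quad \eta>0.
\]
Let $\alpha=-2\re\partial_\zeta\Lambda|_{\zeta=\I}$. Integrating $\Lambda''$ from $1+\I/4$
gives the bound on $\alpha$. In our sector
$|\partial_\zeta^2\Lambda|\lesssim Nt^{-s/2}|\zeta|^{s-2}$, and hence
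$|2\partial_\zeta\Lambda+\alpha|\lesssim Nt^{-s/2}(|\zeta|^{-3/4}+|\zeta|)$. Integration from
$\zeta=0$ proves the claim with $\vartheta=\nu_0\log(48t)-2\Lambda(1)$. Finally, since $\nu$ is
even, \eqref{pj} gives, modulo $2\pi$,
\begin{align}
2\Lambda(1)+\nu_0\log4
&=4\sum_j\arctan\kappa_j+2\int_{-1}^1\frac{\nu(z)-\nu_0}{z-1}dz\notag\\
&=2\arg T(1)-4\int_1^\infty\frac{\nu(z)-\nu_0}{z^2-1}dz.\label{phase}
\end{align}
The first line is the form in which this constant appears in \cite{gt}.
\end{proof}

Set $r=R(1)\E^{\I\vartheta-16\I t-\I\alpha^2/2}$ and
$\beta=\sqrt{\nu_0}\,\E^{\I(\pi/4-\arg r+\arg\Gamma(\I\nu_0))}$. Since
$\alpha^2\lesssim Nt^{-s/2}$,
\begin{equation}\label{beta}
\sqrt{\frac4{3t}}\im\beta=\qa(-12t,t)+O(Nt^{-(1+s)/2}).
\end{equation}
For $\im\zeta>0$ let $\phi=\chi(\im\zeta/\re\zeta)$, which agrees with the previous definition
for $\xi>0$, and let
\[
a^0=\one_{\re\zeta>0}\,\phi\,r\zeta^{-2\I\nu_0}\E^{\I(\zeta+\alpha)^2/2},\qquad
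b^0=-\one_{\re\zeta<0}\,\phi\,\frac{\ol r\,\zeta^{2\I\nu_0}}{1-|r|^2}\E^{-\I(\zeta+\alpha)^2/2},
\]
\[
\cL=\begin{pmatrix}1&-b^0\\-a^0&1\end{pmatrix},\qquad W^0=\db\cL.
\]
Here $\db$ still acts in the variable $k$. Let $\cL^c$ be the same matrix with $\alpha=0$ and
with $\phi$ replaced by the indicator function of $\{\im\zeta<|\re\zeta|\}$.

We use the parabolic cylinder solution of Its \cite{it} and Deift and Zhou \cite{dz}, in the
normalization of \cite[App.~A]{kt} and \cite[Thm.~5.1]{gt}. It provides a matrix function $Y$,
holomorphic off $\R$ and continuous up to $\R$ from both sides, with $\det Y=1$,
$Y(\ol\zeta)=\sigma_1\ol{Y(\zeta)}\sigma_1$, and
\[
Y_+=Y_-\begin{pmatrix}1-|r|^2&-\ol r\E^{-\I\zeta^2/2}\\ r\E^{\I\zeta^2/2}&1\end{pmatrix}.
\]
In $\im\zeta>0$ the solution on the cross, $M^c=Y\zeta^{-\I\nu_0\sigma_3}\cL^c$, is bounded and
equals
$\id+\frac\I\zeta\big(\begin{smallmatrix}0&-\beta\\ \ol\beta&0\end{smallmatrix}\big)
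+O(\zeta^{-2})$, uniformly for $r$ in compact subsets of the unit disc. For $r=0$ we have
$Y=\id$.

Define $P(\zeta)=Y(\zeta+\alpha)\zeta^{-\I\nu_0\sigma_3}\cL(\zeta)$ for $\im\zeta>0$, and
$P(\ol\zeta)=\sigma_1\ol{P(\zeta)}\sigma_1$. Then $P$ is bounded, $\det P=1$, and
$\db P=PW^0$ for $\im\zeta>0$. The jump matrix of $Y(\zeta+\alpha)\zeta^{-\I\nu_0\sigma_3}$ is
$\big(\begin{smallmatrix}1-|a^0|^2&-\ol{a^0}\\a^0&1\end{smallmatrix}\big)$ for $\zeta>0$ and
$\big(\begin{smallmatrix}1&b^0\\-\ol{b^0}&1-|b^0|^2\end{smallmatrix}\big)$ for $\zeta<0$. In
both cases it equals $\sigma_1\ol\cL\sigma_1\cL^{-1}$, so $P$ is continuous off $0$. For large
$\zeta$ the cutoffs in $\cL(\zeta)$ and $\cL^c(\zeta+\alpha)$ differ only where the exponentials
are $O(\E^{-c|\zeta|^2})$. Up to such an error
$P=M^c(\zeta+\alpha)(1+\alpha/\zeta)^{\I\nu_0\sigma_3}$, and hence
\begin{equation}\label{P}
P=\id+\frac{P_1}\zeta+O(\zeta^{-2}),\qquad
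P_1=\I\begin{pmatrix}\nu_0\alpha&-\beta\\ \ol\beta&-\nu_0\alpha\end{pmatrix}.
\end{equation}

Let $\chi_1=\chi(|k-1|)$. Put $\cP=\id+\chi_1(P-\id)$ for $\xi\ge0$ and
$\cP(-k)=\sigma_1\cP(k)\sigma_1$. Then $\cP^{\pm1}=O(1)$, and $\cP=\id$ for
$|\xi|\le\frac12$. Away from $\R$ and the poles,
\[
\db(n\cP^{-1})=n\cP^{-1}V,\qquad V=(\cP W-\db\cP)\cP^{-1}\quad(\eta>0),
\]
where $V(-k)=-\sigma_1V(k)\sigma_1$ and $V(-\ol k)=-\ol{V(k)}$. We set $V=0$ at the poles, and
we use the norms $\|V\|_{(p)}=\int_\R\|V(\cdot+\I\eta)\|_{L^p(\R)}d\eta$.

\begin{lemma}\label{lem:V}
We have $V=0$ for $|k|<\frac14$. In the quadrant $\xi,\eta>0$,
\begin{equation}\label{Vdec}
V=\cP W_1\cP^{-1}-\frac{\db\chi_1}\zeta P_1+V_1+V_2,\qquad
W_1=-\begin{pmatrix}0&S_-\db R^\sharp_-\\ S_+\db R^\sharp_+&0\end{pmatrix},
\end{equation}
where
\[
|V_1|\lesssim Nt^{(1-s)/2}|\zeta|^{-3/4}\E^{-c|\zeta|^2},\qquad
|V_2|\lesssim t^{-1}+\E^{-6t\eta},
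\]
and $V_2$ is supported in $|k|\lesssim1$. Moreover, $kV\in L^1(\C)$, $V\in L^{5/2}(\C)$, and
\begin{equation}\label{Vnorm}
\|V\|_{(\infty)}\lesssim t^{-1/8},\qquad\|V\|_{(1)}+\|kV\|_{(2)}\lesssim\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear from the cutoffs. By \eqref{P},
$V=\cP(W-\chi_1W^0)\cP^{-1}-\zeta^{-1}P_1\db\chi_1$ up to a term which is $O(t^{-1})$ and is
supported in $\frac14\le|k-1|\le\frac12$. We put this term into $V_2$, together with the terms
of $W$ in which $\db$ falls on $\chi(\xi)$ or $\chi_0$. These are $O(\E^{-6t\eta})$ by
Lemma~\ref{lem:tail}, because $|\E^{-t\Phi}|\le\E^{-18t\eta}$ for $|\xi|\le\frac12$.

What remains besides $W_1$ is $V_1$, the sum of the terms containing $\db\phi$. We have
$|\db\phi|\lesssim t^{1/2}/|\zeta|$. On the support of $\db\phi$ we have
$\frac14|\xi-1|\le\eta\le\frac12|\xi-1|$, and the relevant exponentials are
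$O(\E^{-c|\zeta|^2})$. This proves the bound for $|k-1|\ge\frac14$. For $|k-1|\le\frac14$ use
\eqref{ext}, \eqref{phi}, Lemma~\ref{lem:T}, and
$|\E^A-\E^B|\le|A-B|\max\{|\E^A|,|\E^B|\}$. For $\xi>1$ they give
\[
\big|R_+^\sharp T_r^{-2}\E^{t\Phi}-r\zeta^{-2\I\nu_0}\E^{\I(\zeta+\alpha)^2/2}\big|
\lesssim Nt^{-s/2}|\zeta|^{1/4}\E^{-c|\zeta|^2}.
\]
The case $\xi<1$ is the same, since $T_l^{-2}=T^{-2}T_r^2$, the function $1/T$ is $s$-H\"older,
and $R_-(1)T(1)^{-2}=-\ol{R(1)}/(1-|r|^2)$ by \eqref{scat}.

By \eqref{ext} and \eqref{decay}, $\sup_\xi|W_1|\lesssim\Omega(\eta)\E^{-32t\eta^2}$ and
\[
\|kW_1\|_{L^2(d\xi)}\lesssim\Omega(\eta)\min\{(t\eta)^{-1/2},(t\eta)^{-1/4}\},\qquad
\|kW_1\|_{L^1(d\xi)}\lesssim\frac{\Omega(\eta)}{t\eta}.
\]
So $kW_1$ is bounded and integrable, and \eqref{Om} gives
$\|W_1\|_{(\infty)}\lesssim t^{-s/2}$ and $\|kW_1\|_{(2)}\lesssim\tau$. The other terms of
\eqref{Vdec} are estimated directly. In particular,
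$\|kV_1\|_{(p)}\lesssim Nt^{-s/2-1/(2p)}$ and $\|kV_2\|_{(p)}\lesssim t^{-1}$. Finally,
$\|V\|_{(1)}\lesssim\|kV\|_{(2)}$ by Cauchy--Schwarz.
\end{proof}

\section{Asymptotics in the similarity region}\label{sec:asym}

We first show that $q$ is given by the term which is linear in $V$.

\begin{lemma}\label{lem:lin}
Assume Hypothesis~\ref{hyp}. Then
\[
q(-12t,t)=\frac8\pi\re\iint_{\xi,\eta>0}k\,\ev V\ev^\top d\xi d\eta
+O(\lambda^2+\eps t^{-1/3}).
\]
\end{lemma}

\begin{proof}
Take $Q$ and $h$ from Lemma~\ref{lem:origin}, and let
$\Sigma=\{z\in\R:\ell<|z|<\frac12\}$. Put $E=n\cP^{-1}$ outside $Q$ and $E=(h(-k),h(k))$ inside
$Q$. Then $E=\ev+(G(-k),G(k))$, where $G$ is bounded, is $O(1/k)$ at infinity, and is continuous
off $\partial Q\cup\ol\Sigma\cup\{\pm1\}$. By the Cauchy--Pompeiu formula,
\[
G=\cC\mu,\qquad\cC\mu(k)=\frac1\pi\int\frac{d\mu(z)}{k-z},\qquad\mu=\mu_Q+\mu_\Sigma+\mu_V.
\]
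Here $\mu_Q$ is carried by $\partial Q$ and has a density of modulus $\frac12|D-1||h|$, while
\[
d\mu_\Sigma=\tfrac\I2\varphi(z)\one_\Sigma\,dz,\qquad\varphi(z)=\ti b(z)(1+G_-(-z)),\qquad
d\mu_V=(EV)_2\,d\xi d\eta.
\]
Let $A_1=\frac1\pi\int d\mu$ and $A_2=\frac1\pi\int z\,d\mu$. Outside a bounded set, $\mu$ is
supported in $|\eta|\le|\xi|$. Thus $G=A_1/k+A_2/k^2+o(k^{-2})$ on the imaginary axis, and
\eqref{green} gives
\begin{equation}\label{qA}
q(-12t,t)=4A_2-2A_1^2.
\end{equation}

\emph{Step 1: a global bound.} Let $\|G\|<\infty$ be the supremum of the $L^2$ norms of $G$ on
the horizontal and vertical lines which contain no segment of $\partial Q\cup\Sigma$. By
Fatou's lemma it also bounds the one-sided limits on the remaining lines. The Cauchy transform
is uniformly bounded from $L^2$ of a line to $L^2$ of any parallel line (Plancherel) or
perpendicular line (Hilbert's inequality). By Lemma~\ref{lem:low},
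$\|\ti b\|_{L^\infty(\Sigma)}\lesssim1/K$ and $\|\ti b\|_{L^2(\Sigma)}\lesssim\eps^{1/2}$.
Treating $\mu_V$ line by line, we obtain
\[
\|G\|\lesssim\eps^{1/2}+\|V\|_{(2)}+\big(K^{-1/2}+\|V\|_{(\infty)}\big)\|G\|
\]
with a constant independent of $K$. Fix $K$ large, and then $t_0$ large. By \eqref{small} and
\eqref{Vnorm}, $\|G\|\lesssim\lambda^{1/2}$. So $\varphi$ and the density of $\mu_Q$ have $L^2$
norm $O(\lambda^{1/2})$. Cauchy--Schwarz and Lemma~\ref{lem:low} now give
\begin{equation}\label{low}
|\mu_Q|(\C)\lesssim\lambda,\qquad\|z\varphi\|_{L^2(\Sigma)}\lesssim\eps,\qquad
\Big|\int_{\ell<|z|<\ell'}\varphi\,dz\Big|\lesssim\lambda\quad(\ell'\le\tfrac12).
\end{equation}

\emph{Step 2: the contribution of $V$.} Define $\|G\|'$ like $\|G\|$, but integrate only over
$|k|\ge\frac14$. By \eqref{low} and $\frac1{k-z}=\frac1k+\frac z{k(k-z)}$, the part of $\mu$ in
$|z|\le\frac18$ contributes $O(\lambda/|k|)$ to $G$ on this set. The rest of $\mu_\Sigma$ has
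$L^2$ norm $O(\eps)$. Since $V=0$ for $|k|<\frac14$, we also have
$\|\cC\mu_V\|\lesssim\lambda+t^{-1/8}\|G\|'$. Therefore
\[
\|G\|'+\|\cC\mu_V\|\lesssim\lambda.
\]
Together with \eqref{Vnorm} and \eqref{low}, this shows
\begin{equation}\label{AV}
A_1=O(\lambda),\qquad\int z\,d(\mu_Q+\mu_V)=\iint_\C k\,(\ev V)_2\,d\xi d\eta+O(\lambda^2).
\end{equation}

\emph{Step 3: the contribution of $\Sigma$.} Write $G^*(z)=G_-(-z)$. Then
\[
\int_\Sigma z\varphi=\int_\Sigma z\ti b+\int_\Sigma z\varphi G^*-\int_\Sigma z\ti b\,(G^*)^2.
\]
The first term is $O(\eps t^{-1/3}+\eps^2)$ by Lemma~\ref{lem:low}, and the last one is
$O(\eps\|G\|^2)=O(\lambda^2)$. In the middle term insert the three parts of $G=\cC\mu$. The
part $\mu_V$ gives $O(\eps\lambda)$. For $\mu_\Sigma$ we symmetrize in $z$ and $z'$:
\[
\frac1{2\pi\I}\iint\frac{z\varphi(z)\varphi(z')}{z+z'+\I0}dz'dz
=\frac1{4\pi\I}\Big(\int_\Sigma\varphi\Big)^2=O(\lambda^2).
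\]
For $\mu_Q$ we use $k\,\cC\mu_Q(k)=\frac1\pi\mu_Q(\C)+\cC(z\mu_Q)(k)$. The constant contributes
$O(\lambda^2)$ by \eqref{low}. The second summand has $L^2$ norm $O(\eps\lambda^{1/2})$ and
contributes $O(\eps\lambda)$. Hence $\int z\,d\mu_\Sigma=O(\lambda^2+\eps t^{-1/3})$.

Insert this and \eqref{AV} into \eqref{qA}. The symmetries of $V$ reduce the integral to the
first quadrant.
\end{proof}

To evaluate the integral, define
\begin{equation}\label{Ig}
\cI_g(y)=\int_{1/4}^\infty\big(\E^{-2\I(k-1)y}-1\big)g(k)\E^{t\Phi(k)}dk
\end{equation}
as an improper integral. With $g_+=T_r^{-2}\one_{k>1}$ and $g_-=(1-\chi)T_l^2\one_{k<1}$, put
\[
\cJ=\frac2\pi\re\sum_\pm\int\E^{-2\I y}\,\cI_{g_\pm}(y)\,d\rho_\pm(y).
\]

\begin{lemma}\label{lem:ray}
Assume Hypothesis~\ref{hyp}. Then
\begin{equation}\label{ray}
|q(-12t,t)-\qa(-12t,t)|\lesssim Nt^{-(1+s)/2}+Nt^{-s-1/3}+\tau^2+t^{-1}.
\end{equation}
If $R(1)=0$, then
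\begin{equation}\label{ray0}
q(-12t,t)=\cJ+O(\lambda^2+\eps t^{-1/3}).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{Vdec} into Lemma~\ref{lem:lin}. We have $\ev P_1\ev^\top=2\im\beta$ and
$\re\iint_{\eta>0}\frac{k}{k-1}\db\chi_1\,d\xi d\eta=-\frac\pi2$. So the term with $P_1$
contributes $\sqrt{4/(3t)}\im\beta$, which is given by \eqref{beta}. The terms $V_1$ and $V_2$
contribute $O(Nt^{-(1+s)/2}+t^{-1})$. The difference $\cP W_1\cP^{-1}-W_1$ is bounded by a
multiple of $|W_1|(1+|\zeta|)^{-1}\le|W_1||\re\zeta|^{s-1}$. Its contribution is therefore at
most a constant times
\[
t^{(s-1)/2}\int_0^\infty\Omega(\eta)\int_0^\infty y^{s-1}\E^{-16t\eta y}dy\,d\eta
\lesssim Nt^{-(1+s)/2},
\]
by \eqref{Om}. Finally, let $F_\pm=kR^\sharp_\pm-R_\pm(1)$, so that
\[
k\,\ev W_1\ev^\top=-\sum_\pm\db(S_\pm F_\pm)+\sum_\pm F_\pm\db S_\pm.
\]
By \eqref{ext}, the second sum has integral $O(Nt^{-(1+s)/2})$. By Stokes' theorem and
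Lemma~\ref{lem:wiener}, the first one contributes
$-\frac4\pi\im\sum_\pm\int_0^\infty S_\pm F_\pm dk=\cJ$. Cauchy's estimates for $T_r$ and $T_l$
show that Lemma~\ref{lem:osc} applies to $g_\pm$. Hence
$\cJ=O(Nt^{-(1+s)/2})$, and \eqref{ray} follows from \eqref{small}.

If $R(1)=0$, then $\cP=\id$ and $F_\pm=kR_\pm^\sharp$. In this case $k\,\ev V\ev^\top$ equals
$-\sum_\pm\db(S_\pm F_\pm)$ plus the term containing $\db\chi_0$, whose integral is
$O(t^{-1})$. This proves \eqref{ray0}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\frac14\le s\le1$, $C>0$, and $q_0\in L^1_s$. There are $C_1$ and $t_1$, depending only on
$s$, $C$, and an upper bound for $\|q_0\|_s$, such that
\[
\|q(\cdot,t)-\qa(\cdot,t)\|_{L^\infty(-\infty,-Ct)}\le C_1\,t^{-\min\{2s,(1+s)/2\}},
\qquad t\ge t_1.
\]
For every $q_0\in L^1_{1/4}$ the left-hand side is $o(t^{-1/2})$.
\end{theorem}

\begin{proof}
First let $q_0\in C_c^\infty$, and fix $x\le-Ct$. Then $k_0\ge\sqrt{C/12}$. The solution $q^*$
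with initial datum $k_0^{-2}q_0(y/k_0)$ has scattering coefficients $R(k_0k)$ and $T(k_0k)$.
With $t^*=k_0^3t$ we have $q(x,t)=k_0^2q^*(-12t^*,t^*)$, and $\qa$ scales in the same way. The
quantities $N^*$ and $\tau^*$ belonging to $q^*$ and $t^*$ satisfy
$N^*\lesssim k_0^{s-1}N\lesssim1$ and $\tau^*\lesssim\tau/k_0$. Apply \eqref{ray} to $q^*$ and
multiply by $k_0^2$. This gives
\[
|q(x,t)-\qa(x,t)|\lesssim(k_0t)^{-(1+s)/2}+k_0^{-2s}t^{-s-1/3}+\tau^2+(k_0t)^{-1},
\]
and hence
\[
\Err(t)\lesssim t^{-(1+s)/2}+t^{-s-1/3}+\tau^2,\qquad t\ge t_1.
\]
By density and Corollary~\ref{cor:cont}, this inequality holds for all $q_0\in L^1_s$. The
first claim follows from \eqref{small}, since $s+\frac13\ge\gamma(s)$. For $s=\frac14$,
dominated convergence gives $t^{1/4}\tau\to0$, which proves the second claim.
\end{proof}

\section{Optimality}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $0<s<1$, $C>0$, and let $\omega(t)>0$ tend to zero as $t\to\infty$. There is a smooth
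$q_0$, with $q_0^{(j)}\in L^1_s$ for all $j\ge0$, such that
\[
\limsup_{t\to\infty}\frac{\Err(t)}{\omega(t)\,t^{-\gamma(s)}}=\infty.
\]
In particular, for $s<\frac14$ one can choose $q_0$ so that $t^{1/2}\Err(t)$ is unbounded as
$t\to\infty$. For every nonzero $q_0\in C_c^\infty$ we have
$\liminf_{t\to\infty}t\,\Err(t)>0$.
\end{theorem}

\begin{proof}
By scaling we may take $C=1$. For a fixed datum in $C_c^\infty$ we have
$\qa=t^{-1/2}\im(Z\E^{16\I tk_0^3})$ with $Z=O(1)$ and $\partial_{k_0}Z=O(\log t)$. Since
$\partial_xk_0=-1/(24tk_0)$ and $\partial_x(16tk_0^3)=-2k_0$, it follows that
\begin{equation}\label{prim}
\qa=\partial_x\Theta+O(t^{-3/2}\log t),\qquad\Theta=O(t^{-1/2}),\qquad x\le-t.
\end{equation}
On the other hand, \cite[Thm.~5.4]{gt} gives
$\int_x^\infty q\,dy=2\int_{-k_0}^{k_0}\nu-4\sum\kappa_j+o(1)$. So the integral of $q-\qa$ over
$(-48t,-12t)$ tends to $4\int_1^2\nu$. This limit is positive, because $R$ is analytic and a
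nonzero reflectionless potential cannot have compact support. The last claim follows.

For the first claim, let $X$ be the Fr\'echet space of smooth functions with all derivatives in
$L^1_s$. We will find a nonempty set $\mathcal D\subset C_c^\infty$ with the following property.
For each $p\in\mathcal D$ and each neighborhood of $p$ in $X$ there is a $c>0$ such that, for
arbitrarily large $t$, some $q_0\in\mathcal D$ in this neighborhood has
$\Err(t)\ge ct^{-\gamma(s)}$. Then the sets
\[
\{q_0\in\ol{\mathcal D}:\ \Err(t)>j\,\omega(t)t^{-\gamma(s)}\text{ for some }t\ge j\},
\qquad j\ge2,
\]
are dense in $\ol{\mathcal D}$. They are open by Corollary~\ref{cor:cont}, and Baire's theorem
finishes the proof. In both constructions below, $\kappa=\delta L^{-s}$, where $\delta>0$ is
small and fixed and $L\to\infty$. Each seminorm of $q_0-p$ will be $O(\delta)$, uniformly in $L$.

\medskip\noindent
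{\bf Case 1}: $0<s\le\frac13$. Take $\mathcal D=C_c^\infty$. Constants may now depend on $p$
and $\delta$. Fix $B\in C_c^\infty$ such that $-\frac{d^2}{dy^2}-B$ has the eigenvalue $-1$, with
normalized eigenfunction $f$. Put
\[
q_0(y)=p(y)-\kappa^2B(\kappa(y+L)),\qquad f_L(y)=\kappa^{1/2}f(\kappa(y+L)).
\]
Then $\|(H+\kappa^2)f_L\|_{L^2}=\|pf_L\|_{L^2}\lesssim\E^{-\kappa L}$. So the spectral
projection $\Pi$ of $H$ onto $[-\frac32\kappa^2,-\frac12\kappa^2]$ satisfies
$\|f_L-\Pi f_L\|_{L^2}\to0$. Its rank is $O(1/\kappa)$ by the Lieb--Thirring inequality.

Let $\theta(x)=\theta_0(x/L)$, where $\theta_0$ is smooth and nonincreasing, equals $1$ on
$(-\infty,-\frac34]$, and vanishes on $[-\frac12,\infty)$. Since
$\|\theta\Pi f_L\|_{L^2}\to1$, the Hilbert--Schmidt norm of $\theta\Pi$ is at least $\frac12$
for large $L$. Hence there is a normalized eigenfunction $\psi$, with eigenvalue
$E_0\in[-\frac32\kappa^2,-\frac12\kappa^2]$, such that $\|\theta\psi\|_{L^2}^2\ge c\kappa$.

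Under the KdV flow $\psi$ evolves by $\psi_t=(2q+4E_0)\psi_x-q_x\psi$ and remains a normalized
eigenfunction. This implies $(\psi^2)_t=\big(6E_0\psi^2+6\psi_x^2-(\psi^2)_{xx}\big)_x$. We
obtain an almost monotonicity formula of the kind used by Martel and Merle \cite{mame}:
\[
\frac d{dt}\int\theta^2\psi^2
=\int\big((\theta^2)'''-6E_0(\theta^2)'\big)\psi^2-6\int(\theta^2)'\psi_x^2
\ge-O(L^{-3}+\kappa^2L^{-1}).
\]
So at time $t=L/2$ the function $g=\theta\psi$ still has
$\|g\|_{L^2}^2\ge c\kappa/2$. It is supported in $x\le-t$, and
\[
\int(g_x^2+qg^2)=E_0\int g^2+\int\theta_x^2\psi^2
\le\Big(-\frac{\kappa^2}2+O\Big(\frac1{\kappa L^2}\Big)\Big)\int g^2.
\]
For a lower bound, compare $\qa$ with the leading term for $p$ by Corollary~\ref{cor:cont},
and apply \eqref{prim} to the latter. Since $\int(g_x^2+\Theta_xg^2)\ge-\int\Theta^2g^2$, we get
\[
\int(g_x^2+qg^2)\ge-\big(\Err(t)+O(t^{-1}+\kappa t^{-1/2}\log t)\big)\int g^2.
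\]
As $s\le\frac13$, all the $O$-terms are $o(\kappa^2)$. Therefore
$\Err(t)\ge\kappa^2/4\geq ct^{-2s}$ for large $L$.

\medskip\noindent
{\bf Case 2}: $\frac13<s<1$. Let $\mathcal D$ consist of all $p\in C_c^\infty$ with
$\|p\|_s<N_0$ whose reflection coefficient vanishes at $k=1$. The constant $N_0\le1$ will be
chosen below. Fix $0\le B\in C_c^\infty(0,1)$ with $\int B=1$, so that $|\hat B(1)|\ge\cos1$.

The transfer matrix of $-\psi''+\kappa B\psi=\psi$ over $[0,d]$, $d\ge1$, has trace
$2\cos d+O(\kappa)$ and changes sign when $d$ increases by $\pi$. Choose $d\in[L,L+\pi]$ such
that the trace vanishes. Then $\E^{-2\I d}=-1+o(1)$, and the square of the transfer matrix is
$-\id$. Consequently
\[
q_0(y)=p(y)+\kappa B(y-L)+\kappa B(y-L-d)
\]
again has $R(1)=0$. It lies in $\mathcal D$ for small $\delta$ and large $L$, and
$\qa(-12t,t)=0$. Let $t\in[L^2,L^2+1]$. Since $\frac13<s<1$, \eqref{small} and \eqref{ray0} give
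$q(-12t,t)=\cJ+o(\kappa/L)$.

As $\nu(1)=0$, the H\"older bound and \eqref{lt} imply
$\int\nu(z)\big||z|-1\big|^{-1}dz\lesssim N$. Thus $T_r=1+O(N)$ for $\xi>1$ and $T_l=1+O(N)$
for $|\xi|<1$. We replace $T_r$ and $T_l$ by $1$, and $\rho_\pm$ by $q_0$, in $\cJ$. By
Lemma~\ref{lem:osc} and Lemma~\ref{lem:wiener} with $w=1+|y|$,
\[
\cJ=\frac2\pi\re\int\E^{-2\I y}\cI_{1-\chi}(y)q_0(y)dy+O\big(N\|q_0\|_1/t\big).
\]
For large $L$ the error is at most $C_2N_0\kappa/L$, where $C_2$ depends only on $s$. The method
of stationary phase gives
\[
\cI_{1-\chi}(y)=\sqrt{\frac\pi{24t}}\,\E^{\I\pi/4-16\I t}\big(\E^{-\I y^2/(24t)}-1\big)
+O(t^{-1}),\qquad|y|\le3\sqrt t.
\]
So $p$ contributes $O(t^{-1})=o(\kappa/L)$, and the two bumps contribute
\[
\frac{\kappa}{\sqrt{6\pi}\,L}
\re\Big(\E^{\I\pi/4-16\I t-2\I L}\hat B(1)\big(\E^{-\I/24}-\E^{-\I/6}\big)+o(1)\Big).
\]
For a suitable $t\in[L^2,L^2+1]$ this is at least $c_0\kappa/L$, with an absolute constant
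$c_0>0$. Choose $N_0\le c_0/(2C_2)$. Since $q$ and $\qa$ are continuous in $x$, we conclude that
$\Err(t)\ge c_0\kappa/(4L)\ge ct^{-(1+s)/2}$ for large $L$.
\end{proof}

\appendix

\section{Oscillatory integrals}

\begin{lemma}\label{lem:osc}
Let $t\ge16$, and let $g$ be $C^2$ on $[\frac14,\infty)\setminus\{1\}$ with
$|g^{(j)}(k)|\le|k-1|^{-j}$ for $j=0,1,2$. Then the integral \eqref{Ig} satisfies
$|\cI_g(y)|\lesssim t^{-1/2}\min\{1,|y|t^{-1/2}\}$.
\end{lemma}

\begin{proof}
The phase $\Psi(k)=8t(k^3-3k)-2(k-1)y$ has $\Psi''\ge12t$. So there is a $k_y\geq\frac14$ with
$|\Psi'(k)|\ge12t|k-k_y|$. Remove the $t^{-1/2}$-neighborhoods of $1$ and $k_y$, and integrate
by parts once. Since $\Psi'$ is monotone,
\[
\Big|\int g\E^{\I\Psi}dk\Big|\lesssim t^{-1/2}+\int\frac{dk}{t|k-1||k-k_y|}\lesssim t^{-1/2},
\]
where the second integral extends over the remaining set and is estimated by Cauchy--Schwarz.
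Applying this for $y$ and for $0$ gives $\cI_g(y)=O(t^{-1/2})$.

Now let $|y|\le t^{1/2}$. The amplitude $f=(\E^{-2\I(k-1)y}-1)g$ satisfies
$|f|\lesssim|y||k-1|$, $|f'|\lesssim|y|$, and $|f''|\lesssim y^2+|y|/|k-1|$. The interval
$|k-1|\le t^{-1/2}$ contributes $O(|y|/t)$. On its complement integrate by parts twice against
$\E^{t\Phi}$. The boundary terms are $O(|y|/t)$, and the remaining integral is bounded by a
multiple of
\[
\int_{|k-1|>t^{-1/2}}\frac{y^2+|y|/|k-1|}{t^2(k-1)^2}dk\lesssim\frac{|y|}t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:low}
Assume Hypothesis~\ref{hyp}, and let $\eps\le\ell\le\ell'\le\frac12$. Then
$|\ti b(z)|\lesssim\eps/|z|$ for real $|z|\ge\ell$, and
\[
\Big|\int_{\ell<|z|<\ell'}\ti b\,dz\Big|\lesssim\eps,\qquad
\Big|\int_{\ell<|z|<\ell'}z\ti b\,dz\Big|\lesssim\eps t^{-1/3}+\eps^2.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:series}, applied to the reflection of $\ti q$, and $|\ti T|\le1$ give
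\[
\ti R_-(z)=\frac{\hat\rho_1(z)}z+\frac{\hat\rho_2(z)}{z^2}+O\Big(\frac{\eps^3}{|z|^3}\Big),
\qquad|z|\ge\eps,
\]
with measures satisfying $\|\rho_j\|_0\lesssim\eps^j$. The factor $\chi T_l^{-2}$ has bounded
derivative and equals $1+O(z)$. After writing out $\hat\rho_j$, we meet the phases
$\Psi(z)=yz-8tz^3$ with $y\in\R$. By van der Corput's lemma \cite[Ch.~VIII]{st}, the integral
of $\E^{\I\Psi}$ over any interval is $O(t^{-1/3})$. By the theorem of Stein and Wainger
\cite{sw}, $\int_{\ell<|z|<\ell'}\E^{\I\Psi}dz/z$ is bounded independently of $\ell$, $\ell'$,
and the coefficients of $\Psi$. So the three terms contribute $O(\eps)$, $O(\eps^2/\ell)$, and
$O(\eps^3/\ell^2)$ to the first integral. They contribute $O(\eps t^{-1/3})$, $O(\eps^2)$, and
$O(\eps^3/\ell)$ to the second.
\end{proof}

\end{document}
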